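\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}\DeclareMathOperator{\Dim}{\mathbf{dim}}
\def\lr#1{\langle #1\rangle}
\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\CC{\mathbb C}\def\FF{\mathbb F}
\def\X{\mathbb X}\def\T{\mathcal T}\def\A{\mathcal A}\def\U{\mathcal U}
\def\C{\mathcal C}\def\MH{\mathcal{MH}_{\Lambda}}\def\B{\widetilde B}
\def\e{\mathbf e}\def\bb{\mathbf b}\def\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
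\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Quantum cluster algebras via Hall algebras of morphisms]
{Quantum cluster algebras of quivers with cycles\\ via Hall algebras of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian algebra over a finite field of a quiver with potential
$(Q,W)$, where $Q$ has no loops or $2$-cycles. We construct a homomorphism from
the Hall algebra of morphisms between projective $J$-modules to the upper quantum
cluster algebra of $Q$. Its image contains the quantum cluster algebra if $W$ is
non-degenerate. It is surjective if $Q$ has a reddening sequence, the field is
large and $W$ is general. For acyclic $Q$ the image is exactly the quantum cluster
algebra, and we give generators of the kernel.
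\end{abstract}

\maketitle

\section{Introduction}

Hall algebras turn the extensions in a category over a finite field into an
associative product. By the work of Ringel \cite{R} and Green \cite{Gr}, the Hall
algebra of a quiver contains the positive part of a quantum group, and Bridgeland
\cite{Br} obtained the whole quantum group from complexes of projectives. Caldero
and Keller \cite{CK} observed that products in the cluster algebras of Fomin and
Zelevinsky \cite{FZ} resemble Hall products. The quantum cluster algebras of
Berenstein and Zelevinsky \cite{BZ} are the natural setting for this comparison.

For an acyclic quiver $Q$, quantum cluster variables count points of quiver
Grassmannians \cite{Q1,Ru}, and this count is a homomorphism on the dual Hall
algebra \cite{BR,CDX}. Ding, Xu and Zhang \cite{DXZ} extended it to the Hall
algebra of morphisms between projective modules. They deduced that the quantum
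cluster algebra $\A_q(Q)$ with principal coefficients is a sub-quotient of that
Hall algebra, and a quotient if $Q$ is Dynkin. All the characters are also known
to lie in $\A_q(Q)$ in rank two \cite{DS} and for bipartite graphs \cite{CDX}.
Fu, Peng and Zhang \cite{FPZ} treated acyclic valued quivers; see also
\cite{CDZ,SXX}. Most recently, Fu and Zhang \cite{FuZ} identified an acyclic
quantum cluster algebra with a subalgebra of an explicit quotient of a derived
Hall subalgebra, and with the whole quotient in Dynkin type. All these
realizations use hereditary algebras.

When $Q$ has oriented cycles, the path algebra is replaced by a Jacobian algebra
\cite{DWZ}. Following Kontsevich and Soibelman \cite{KS} and Nagao \cite{Na},
Efimov \cite{Ef} and Davison \cite{Da} expressed quantum cluster monomials by
vanishing cycles, and Fei \cite{Fe} gave a finite field version under additional
assumptions on the potential. There are also multiplication formulas in
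$2$-Calabi--Yau categories for functions depending on auxiliary, varying weights
\cite{CXX}. To our knowledge, the homomorphism of \cite{DXZ} has not been
extended to this setting.

The purpose of this paper is to remove the acyclicity assumption and to determine
the image. Our main result is Theorem \ref{main}. For every quiver $Q$ without
loops or $2$-cycles and every potential $W$ over $\FF_q$, it gives a homomorphism
$\Psi$ from the Hall algebra of morphisms $\MH(Q,W)$ to the upper quantum cluster
algebra $\U_q(Q)$. The image contains $\A_q(Q)$ if $W$ is non-degenerate, and
$\Psi$ is surjective if $W$ is non-degenerate along one reddening sequence of
length less than $q$. Hence the upper quantum cluster algebra of any quiver with a
reddening sequence is, for large $q$, a quotient of a Hall algebra of morphisms.
For every $Q$, the quantum cluster algebra with formal parameter is a sub-quotient
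of a product of such Hall algebras (Corollary \ref{all}). For acyclic $Q$ and
every $q$, Theorem \ref{acyclic} shows that the image of $\Psi$ is $\A_q(Q)$ and
gives generators of the kernel.

The character defining $\Psi$ is a point count of quiver Grassmannians, weighted
by Frobenius traces on nearby cycles. The weights are a finite field form of the
integration map of \cite{KS}. We never compare them under mutation. Instead, we
use that conjugation by the character of a rigid object is locally finite on the
image of the Hall algebra. For surjectivity we adapt the basis criterion of Qin
\cite{Q2}. The objects it requires are found over a fixed finite field by a
mutation invariant measure of Cohen--Lenstra type \cite{CL}. We do not treat
valued quivers, and we determine the kernel only in the acyclic case.

Section 2 collects the results we quote on cluster algebras and potentials. The
Hall algebra is defined in Section 3, the weights in Section 4 and the characters
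in Section 5. Section 6 identifies the quantum cluster variables, Section 7
contains the counting argument, and the main theorems are proved in Section 8.

Throughout, $v=\sqrt q>1$, and Hall algebras and quantum tori are algebras over
$\CC$. The standard basis of $\ZZ^m$ is $\e_1,\dots,\e_m$, and $[a]_+=\max(a,0)$
is taken entrywise. For $d\in\ZZ^n$ and $a\in\ZZ^m$ with $n\le m$, we put
$d\cdot a=\sum_{i\le n}d_ia_i$ and $\bar a=(a_1,\dots,a_n)$.

\section{Preliminaries}

\subsection{Quantum cluster algebras}
Let $Q$ be a finite quiver with vertices $1,\dots,n$ and without loops or
$2$-cycles. Its Euler form is $\lr{d,d'}=\sum_id_id'_i-\sum_{i\to j}d_id'_j$.
Fix an $m\times n$ integer matrix $\B$ whose upper square block has entries
$|\{i\to j\}|-|\{j\to i\}|$, and a skew-symmetric integer matrix $\Lambda$ with
$\B^{tr}\Lambda=(I_n|0)$. Principal coefficients provide such a pair for every
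$Q$. The quantum torus $\T$ has the basis $X^a$, $a\in\ZZ^m$, with
$X^aX^b=v^{\Lambda(a,b)}X^{a+b}$. Let $\mathcal F$ be its skew field of fractions.

These data form the initial seed $t_0$. Every seed $t$ obtained from it by
mutations has matrices $\Lambda_t,\B_t$ and a quantum torus
$\T_t\subset\mathcal F$ with basis $X_t^a$ and variables $x_{i,t}=X_t^{\e_i}$.
We have
\begin{equation}\label{comp}
\Lambda_t(\B_td,a)=d\cdot a,\qquad \Lambda(\B d,\B d')=\lr{d',d}-\lr{d,d'}.
\end{equation}
Let $t'=\mu_kt$, and let $\bb_j=(b_{ij})_i$ and $\bb'_j$ be the columns of $\B_t$
and $\B_{t'}$. For a sign $\eps$, let $E_\eps$ be the linear involution of $\ZZ^m$
which fixes $\e_i$ for $i\ne k$ and sends $\e_k$ to $-\e_k+[\eps\bb_k]_+$. For
either sign, the mutation rules of \cite{BZ} read
\begin{equation}\label{mut}
\begin{gathered}
x_{k,t'}=X_t^{E_+\e_k}+X_t^{E_-\e_k},\qquad
\Lambda_{t'}=E_\eps^{tr}\Lambda_tE_\eps,\\
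\bb'_k=-\bb_k,\qquad \bb'_j=E_\eps\bb_j+[\eps b_{jk}]_+\bb_k\quad(j\ne k).
\end{gathered}
\end{equation}
The \emph{tropical mutation} $\phi(a)=E_\eps a+[-\eps a_k]_+\bb_k$ is a bijection
of $\ZZ^m$ which does not depend on $\eps$. Put $Y=X_t^{\bb_k}=X_{t'}^{\bb_k}$.
The exchange relation gives
\begin{equation}\label{R}
X_t^a=X_{t'}^{E_-a}R_a(Y),
\end{equation}
where $R_a$ is a product of $|a_k|$ factors of the form
$(1+v^jY)^{\operatorname{sgn}a_k}$. Thus $\T_t$ and $\T_{t'}$ are both graded
subspaces of
\begin{equation}\label{sum}
\bigoplus_{a\in\ZZ^m/\ZZ\bb_k}X_{t'}^a\,\CC(Y)\subset\mathcal F.
\end{equation}

The quantum cluster algebra $\A_q(Q)$ is generated by all $x_{i,t}$ and by the
$X^{-\e_i}$ with $i>n$. The upper quantum cluster algebra is
$\U_q(Q)=\bigcap_t\T_t$. By \cite[Theorem 5.1]{BZ}, in the form
\cite[Theorem 2.15]{GY} for a parameter which is not a root of unity,
\begin{equation}\label{star}
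\A_q(Q)\subseteq\U_q(Q)=\T\cap\bigcap_{k=1}^n\T_{\mu_kt_0}.
\end{equation}

An element of $\T_t$ is \emph{$g$-pointed in $t$} if it has the form
$\sum_{d\in\NN^n}c_dX_t^{g+\B_td}$ with $c_0\ne0$. Each cluster variable is
$g$-pointed in $t_0$ for a unique $g$, and $\bar g$ is its $g$-vector \cite{Tr}.
A sequence of mutations $t_0,t_1,\dots,t_r$ is \emph{reddening} if the $g$-vectors
of $x_{1,t_r},\dots,x_{n,t_r}$ are $-\bar\e_1,\dots,-\bar\e_n$ in some order. See
\cite{Ke} for the equivalent definition by $c$-vectors and for many examples.

\subsection{Quivers with potentials}
Let $W$ be a potential on $Q$ over $\FF_q$, that is, a possibly infinite linear
combination of oriented cycles. Let $J$ be the completed Jacobian algebra
\cite{DWZ}, which may be infinite dimensional. Its finite dimensional modules are
the nilpotent representations of $Q$ annihilated by the cyclic derivatives of $W$.
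We denote by $S_i$ the simple modules and by $P_i$ their projective covers. An
arrow $i\to j$ gives a map $P_j\to P_i$.

We call a sequence of mutations \emph{admissible} if no $2$-cycles occur in the
reduced quivers with potentials obtained from $(Q,W)$ along it. The potential is
\emph{non-degenerate} if all sequences are admissible. By
\cite[Proposition 7.3]{DWZ}, over an infinite field a given sequence is admissible
whenever a certain nonzero polynomial in finitely many coefficients of $W$ does
not vanish.

\subsection{Ginzburg algebras and cluster categories}
Let $\Gamma=\bigoplus_i\Gamma_i$ be the completed Ginzburg dg algebra of $(Q,W)$.
Its perfect derived category $\per\Gamma$ is Krull--Schmidt, and $\Gamma$ is a
silting object with $H^0\Gamma_i=P_i$ \cite{KY}. For a silting object $T$, let
$\pr T$ be the full subcategory of cones of morphisms in $\add T$. We use the
following results.
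\begin{itemize}
\item[(F1)] \cite[Section 2]{AI} An object $Z$ lies in $\pr T$ if and only if
$\Hom(T,Z[i])=0=\Hom(Z,T[i+1])$ for all $i>0$. If also $\Hom(Z,Z[1])=0$, then $Z$
is the cone of a map between objects of $\add T$ without common summands.
\item[(F2)] \cite[Theorem 3.2 and Remark 3.3]{KY} For each $k$ and $\eps$ there is
a triangle equivalence $\per\Gamma(\mu_k(Q,W))\to\per\Gamma$ preserving the
objects with finite dimensional total cohomology. It sends the $i$-th summand of
the Ginzburg algebra to $\Gamma_i$ for $i\ne k$, and the $k$-th to the object
$\Gamma_k^\eps$ defined by the triangles
\[
\Gamma_k\to\bigoplus_{i\to k}\Gamma_i\to\Gamma_k^+\to\Gamma_k[1],\qquad
\Gamma_k^-\to\bigoplus_{k\to i}\Gamma_i\to\Gamma_k\to\Gamma_k^-[1].
\]
\item[(F3)] \cite[Sections 2 and 3]{Am}, \cite[Appendix]{KY} Suppose that
$\dim J<\infty$. The quotient $\C$ of $\per\Gamma$ by the objects with finite
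dimensional total cohomology is Hom-finite and $2$-Calabi--Yau, $\Gamma$ is
cluster-tilting in $\C$, and $\pr\Gamma\to\C$ is an additive equivalence.
\end{itemize}

\section{Hall algebras of morphisms over Jacobian algebras}

Consider the morphisms $f:P^{-1}\to P^0$ between finitely generated projective
$J$-modules for which $M_f:=\Coker f$ is finite dimensional. We view them as
complexes, up to homotopy equivalence. For two such morphisms $f,f'$, the space
\begin{equation}\label{E}
\Ext^1(f,f')=\Coker\big(\Hom(P^0,M_{f'})\to\Hom(P^{-1},M_{f'})\big)
\end{equation}
of homotopy classes of maps $f\to f'[1]$ has finite dimension, denoted by
$\ext(f,f')$. A class $\xi$ is represented by a map $h:P^{-1}\to P'^0$, and the
middle term of its triangle $f'\to f_\xi\to f\to f'[1]$ is
$f_\xi=\left(\begin{smallmatrix}f'&h\\0&f\end{smallmatrix}\right)$. This again has
a finite dimensional cokernel.

A \emph{decorated morphism} is such an $f$ together with a vector $g(f)\in\ZZ^m$
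satisfying $\overline{g(f)}=[P^{-1}]-[P^0]$ in the basis $[P_1],\dots,[P_n]$. The
last $m-n$ entries of $g(f)$ are arbitrary. We decorate middle terms by
$g(f_\xi)=g(f)+g(f')$.

\begin{definition}
The \emph{Hall algebra of morphisms} $\MH(Q,W)$ has a basis $\X_f$ indexed by the
classes of decorated morphisms, with the product
\begin{equation}\label{prod}
\X_f\star\X_{f'}=\frac{v^{\Lambda(g(f),g(f'))}}{|\Ext^1(f,f')|}
\sum_{\xi\in\Ext^1(f,f')}\X_{f_\xi}.
\end{equation}
\end{definition}

The average over $\xi$ equals the average over $h$ for the Haar measure of the
profinite group $\Hom(P^{-1},P'^0)$. Both bracketings of a triple product are
therefore the same power of $v$ times the average over all block triangular
matrices with the given diagonal. So the product is associative.

\begin{remark}
If $\dim J<\infty$ and $m=2n$, this is the Hall algebra of the exact category of
morphisms between projectives, twisted by its Euler form, localized at the
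contractible objects and then twisted by $\Lambda$. For acyclic $Q$ with principal
coefficients it is the algebra $\MH(\A_Q)$ of \cite[Section 8]{DXZ}. Their basis
element $K_\alpha*\X_{M\oplus P[1]}$ is our $\X_f$, where $f$ is the sum of $P\to0$
and a projective resolution of $M$, and $\alpha$ is the lower half of $g(f)$.
\end{remark}

Let $\rho$ and $f$ be decorated morphisms and put $\lambda=\Lambda(g(\rho),g(f))$.
Cancelling the split extension in \eqref{prod} gives
\begin{equation}\label{comm}
\begin{split}
&q^{\ext(\rho,f)}v^{-\lambda}\,\X_\rho\star\X_f
-q^{\ext(f,\rho)}v^{\lambda}\,\X_f\star\X_\rho\\
&\qquad=\sum_{0\ne\xi\in\Ext^1(\rho,f)}\X_{f_\xi}
-\sum_{0\ne\xi\in\Ext^1(f,\rho)}\X_{f_\xi}.
\end{split}
\end{equation}

\begin{lemma}\label{drop}
Suppose that $\ext(\rho,\rho')=\ext(\rho',\rho)=0$. Every $f_\xi$ in \eqref{comm}
satisfies
\[
\ext(\rho',f_\xi)\le\ext(\rho',f),\qquad \ext(f_\xi,\rho')\le\ext(f,\rho').
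\]
If $\rho'=\rho$, one of the two inequalities is strict.
\end{lemma}
\begin{proof}
The inequalities follow from the long exact sequences. If $\rho'=\rho$ and
$\xi\in\Ext^1(\rho,f)$, the map $\Ext^1(\rho,f)\to\Ext^1(\rho,f_\xi)$ is
surjective and kills $\xi\ne0$. The other case is dual.
\end{proof}

\section{Weights from nearby cycles}

\begin{definition}
A \emph{weight} is a complex valued function $\chi$ on the isomorphism classes of
finite dimensional $J$-modules such that $\chi(0)=\chi(S_i)=1$ and
\begin{equation}\label{weight}
\frac1{|\Hom_J(N,N')|}\sum_{\zeta\in\Ext^1_J(N,N')}\chi(L_\zeta)
=q^{-\lr{\Dim N,\Dim N'}}\chi(N)\chi(N')
\end{equation}
for all $N,N'$. Here $L_\zeta$ is the middle term of $\zeta$.
\end{definition}

If $W=0$, the constant function $1$ is a weight. For the general case, fix a prime
$\ell\nmid q$ and a nontrivial character
$\psi:\FF_q\to\overline{\mathbb Q}_\ell^\times$. Fix also a continuous section of
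the surjection from the absolute Galois group of $\FF_q((z))$ to that of $\FF_q$.
Let $w$ be a polynomial function on an affine space $V$ over $\FF_q$. We denote by
$\Phi_w$ the nearby cycles at $z=0$ of the Artin--Schreier sheaf
$\mathcal L_\psi(w/z)$ on $V_{\FF_q((z))}$. The section makes $\Phi_w$ a
constructible complex on $V$. Let $\chi_w:V(\FF_q)\to\overline{\mathbb Q}_\ell$ be
its Frobenius trace function.

\begin{lemma}\label{nearby}
$(1)$ If $dw\ne0$ at $x$, then $\chi_w(x)=0$.

$(2)$ On $V\times V'$ we have $\chi_{w+w'}(x,x')=\chi_w(x)\chi_{w'}(x')$.

$(3)$ Let $\mathbb G_m$ act linearly on $V$ and preserve $w$. Let $V^0$ be the
fixed subspace, $V^+$ the sum of the positive weight spaces and $w^0=w|_{V^0}$.
Then
\[
\sum_{y\in V^+(\FF_q)}\chi_w(x+y)=q^{\dim V^+}\chi_{w^0}(x)
\qquad(x\in V^0(\FF_q)).
\]
\end{lemma}
\begin{proof}
(1) By smooth base change we may assume that $V=\mathbb A^1$ and $w(x)=x$. The
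extension by zero of $\mathcal L_\psi(xy)$ to $\mathbb A^1\times\mathbb P^1$ is
locally acyclic over $\mathbb P^1$ by \cite[Th\'eor\`eme 1.3.1.2]{La}. Its nearby
cycles at $y=\infty$ therefore vanish.

(2) We have $\mathcal L_\psi((w+w')/z)=\mathcal L_\psi(w/z)\boxtimes
\mathcal L_\psi(w'/z)$, and nearby cycles commute with external tensor products
over the base trait \cite[Th\'eor\`eme 4.7]{Il}.

(3) Let $\iota:V^0\oplus V^+\to V$ be the inclusion and $\pi:V^0\oplus V^+\to V^0$
the projection. By \cite[Theorem 3.3]{Ri}, the hyperbolic localization
$\pi_!\iota^*$ commutes with nearby cycles on $\mathbb G_m$-equivariant complexes.
The sheaf $\mathcal L_\psi(w/z)$ is equivariant, and invariance gives
$w\iota=w^0\pi$. Hence $\pi_!\iota^*\Phi_w\cong\Phi_{w^0}(-c)[-2c]$ with
$c=\dim V^+$. Now apply the Grothendieck trace formula.
\end{proof}

\begin{proposition}
Every Jacobian algebra $J$ has a weight.
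\end{proposition}
\begin{proof}
Suppose first that $W$ is a finite sum. Let $V_d$ be the affine space of all
representations of $Q$ with dimension vector $d$, and let $w_d$ be the trace of
$W$ on it. The function $\chi(N)=\chi_{w_d}(N)$ is invariant under change of bases,
and $\chi(0)=\chi(S_i)=1$. The critical points of $w_d$ are the representations
annihilated by the cyclic derivatives. So by Lemma \ref{nearby}(1), $\chi$
vanishes on the nilpotent representations which are not $J$-modules.

Let $N,N'$ be $J$-modules with dimension vectors $d,d'$. Rescaling the underlying
spaces of $N'$ gives an action of $\mathbb G_m$ on $V_{d+d'}$ with
\[
V^0=V_d\times V_{d'},\qquad V^+=\bigoplus_{i\to j}\Hom(N_i,N'_j),\qquad
w^0=w_d+w_{d'}.
\]
The natural map from $V^+(\FF_q)$ to the group $\Ext^1_Q(N,N')$ of extensions as
representations of $Q$ is surjective. Its kernel has
$q^{d\cdot d'}/|\Hom(N,N')|$ elements. Since $\dim V^+=d\cdot d'-\lr{d,d'}$, parts
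(2) and (3) of Lemma \ref{nearby} give \eqref{weight}, with values in
$\overline{\mathbb Q}_\ell$.

Now let $W$ be arbitrary. The conditions on a weight are polynomial equations over
$\mathbb Q$ in countably many unknowns. Any finite set of them involves only
nilpotent representations of dimension at most some $c$. Paths of length $c$ act
as zero on these, so the equations do not change if we delete from $W$ the cycles
of length greater than $c$. Every finite set of equations thus has a solution in
$\overline{\mathbb Q}_\ell$, and the equations generate a proper ideal. The
residue field of a maximal ideal containing it is countable of characteristic
zero, so it embeds in $\CC$.
\end{proof}

\section{A multiplication formula for quantum cluster characters}

Fix a weight $\chi$. The \emph{quantum cluster character} of a decorated morphism
$f$ is
\begin{equation}\label{char}
X_f=\sum_{d\in\NN^n}\ \sum_{\substack{U\subseteq M_f\\ \Dim M_f/U=d}}
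\chi(M_f/U)\,v^{\lr{d,d}+d\cdot g(f)}X^{g(f)+\B d},
\end{equation}
where $U$ runs over submodules. It is $g(f)$-pointed in $t_0$. For acyclic $Q$
with principal coefficients and $\chi=1$, this is the character of \cite{DXZ},
written in terms of quotient modules.

\begin{theorem}\label{hom}
The linear map $\Psi:\MH(Q,W)\to\T$, $\X_f\mapsto X_f$, is a homomorphism of
algebras.
\end{theorem}
\begin{proof}
Put $g=g(f)$ and $g'=g(f')$. Fix quotients $N$ of $M_f$ and $N'$ of $M_{f'}$, with
dimension vectors $d$ and $d'$, and put $l=d+d'$. By \eqref{comp}, their
contribution to $v^{-\Lambda(g,g')}X_fX_{f'}$ is
\begin{equation}\label{contr}
q^{-d'\cdot g-\lr{d,d'}}\chi(N)\chi(N')\;
v^{\lr{l,l}+l\cdot(g+g')}X^{g+g'+\B l}.
\end{equation}

On the other hand, a quotient of the cokernel of
$\left(\begin{smallmatrix}f'&h\\0&f\end{smallmatrix}\right)$ is a surjection
$(u',u):P'^0\oplus P^0\to L$, taken up to isomorphism of $L$, with $u'f'=0$ and
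$u'h+uf=0$. It determines a quotient $\operatorname{Im}u'$ of $M_{f'}$ and a
quotient $L/\operatorname{Im}u'$ of $M_f$.

A surjection which induces the given $N'$ and $N$ amounts to an extension
$0\to N'\to L\to N\to0$ together with a lift $u$ of $P^0\to N$. The automorphism
group $\Hom(N,N')$ of the extension acts freely on the lifts. So each class $\zeta$
accounts for $|\Hom(P^0,N')|/|\Hom(N,N')|$ surjections. For each of them, $uf$
takes values in $N'$, and $u'h$ is uniformly distributed in $\Hom(P^{-1},N')$. The
equation $u'h+uf=0$ therefore holds for a proportion $|\Hom(P^{-1},N')|^{-1}$ of
all $h$. Since $|\Hom(P^0,N')|/|\Hom(P^{-1},N')|=q^{-d'\cdot g}$, the average over
$h$ of the total weight of these quotients is
\[
\frac{q^{-d'\cdot g}}{|\Hom(N,N')|}\sum_\zeta\chi(L_\zeta)
=q^{-d'\cdot g-\lr{d,d'}}\chi(N)\chi(N').
\]
Their contribution to the average of the $X_{f_\xi}$ is thus \eqref{contr}.
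\end{proof}

Let $\sigma_k:\bigoplus_{k\to j}P_j\to P_k$ be the presentation of $S_k$ given by
the arrows. Decorate it by $g(\sigma_k)=-\e_k+[-\bb_k]_+$, where $\bb_k$ is the
$k$-th column of $\B$. Then \eqref{char} gives $X_{\sigma_k}=x_{k,\mu_kt_0}$.
Since there is no loop at $k$, \eqref{E} gives $\ext(\sigma_k,\sigma_k)=0$.

\begin{proposition}\label{upper}
The image of $\Psi$ lies in $\U_q(Q)$.
\end{proposition}
\begin{proof}
Fix $k$, and put $t'=\mu_kt_0$ and $x=x_{k,t'}$. By \eqref{star} it suffices to
show that $X_f\in\T_{t'}$. Let $\theta(u)=xux^{-1}$ for $u\in\mathcal F$.

We claim that $X_f$ lies in a finite dimensional $\theta$-stable subspace, and we
use induction on $\ext(\sigma_k,f)+\ext(f,\sigma_k)$. Apply $\Psi$ to \eqref{comm}
with $\rho=\sigma_k$. By Lemma \ref{drop} and induction, the right side lies in
such a subspace $V$; at the start of the induction it is zero. Hence
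$\theta(X_f)\in\CC X_f+Vx^{-1}$, so this space is $\theta$-stable. This proves the
claim.

By \eqref{comp}, $\theta$ sends an element $X_{t'}^aR(Y)$ of a summand of
\eqref{sum} to a nonzero multiple of $X_{t'}^aR(qY)$. If $R$ has a pole in
$\CC^\times$, the functions $R(q^jY)$ with $j\ge0$ have infinitely many poles in
total, so they span an infinite dimensional space. Hence in every component of
$X_f$ the function $R$ is a Laurent polynomial.
\end{proof}

\begin{example}
Let $Q$ be the cycle $1\to2\to3\to1$ and let $W$ be the product of its arrows.
Equation \eqref{weight} forces $\chi(P_2)=1$ and $\chi(S_1\oplus P_2)=q$. For
$f:0\to P_1\oplus P_2$, the only quotient with $d=(1,1,1)$ is $S_1\oplus P_2$, and
its coefficient in \eqref{char} is $qv^{-2}=1$. An unweighted point count would
give $q^{-1}$.
\end{example}

\section{Quantum cluster variables}

Derived extension of scalars along $\Gamma\to J$ is a triangle functor which sends
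$\pr\Gamma$ to morphisms between projective $J$-modules. On $\pr\Gamma$ it
preserves $H^0$. It is also bijective on $\Hom(-,-[1])$, because formula \eqref{E}
holds in both categories. In this way we regard objects of $\pr\Gamma$ as
morphisms.

The next statement is the decorated morphism form of the sign choice in
\cite{Na,Pl}. We include a proof since our field is finite.

\begin{proposition}\label{silt}
To the seeds $t$ of an admissible sequence one can attach silting objects
$T_t=\bigoplus_{i\le n}T_{i,t}\in\pr\Gamma$, with $T_{i,t_0}=\Gamma_i[1]$, such
that the following hold.

$(1)$ $T_t$ is the image of the Ginzburg algebra at $t$ under a composite of the
equivalences {\rm(F2)} and $[1]$, and $\dim H^0T_t<\infty$.

$(2)$ Let $t$ and $t'=\mu_kt$ be consecutive seeds. Write $T_i=T_{i,t}$,
$T'_i=T_{i,t'}$ and $B_\pm=\bigoplus_{i\le n}T_i^{[\pm b_{ik}]_+}$. Then $T'_i=T_i$
for $i\ne k$, and there are a sign $\eps$ and a non-split triangle
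\begin{equation}\label{exch}
T_k\to B_+\to T'_k\to T_k[1]\ \ (\eps=+),\qquad
T'_k\to B_-\to T_k\to T'_k[1]\ \ (\eps=-).
\end{equation}
Its connecting map spans $\Hom(T'_k,T_k[1])\oplus\Hom(T_k,T'_k[1])$.
\end{proposition}
\begin{proof}
Suppose that $T=T_t$ has been constructed. By (F2), each sign gives a silting
object $T'$ and a triangle \eqref{exch}. Its first two maps are left and right
$\add(T/T_k)$-approximations. By (F1) we have $\Gamma[1]\in\pr T$, and there is a
triangle
\[
\Gamma\to U\to U'\to\Gamma[1]
\]
in which $U,U'\in\add T$ have no common summand.

If $T_k$ is not a summand of $U'$, take $\eps=+$. Every map $T_k\to\Gamma[1]$
factors through $U'$, hence through $B_+$, so $\Hom(T'_k,\Gamma[2])=0$. Otherwise
$T_k$ is not a summand of $U$, and we take $\eps=-$. Every map $\Gamma\to T_k$
factors through $U$, hence through $B_-$, so $\Hom(\Gamma,T'_k[1])=0$. In both
cases the other conditions in (F1) follow directly from \eqref{exch}. Thus
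$T'\in\pr\Gamma$.

Now form the same triangle for $T'$. Every map $\Gamma\to T'_k$ factors through
the resulting object $U\in\add T'$. The radical maps $U\to T'_k$ have finite
codimension. As there is no loop at $k$, they factor through a fixed map
$B\to T'_k$ with $B\in\add(T/T_k)$. Since $H^0B$ is finite dimensional, so is
$H^0T'_k$.

Finally, let $\eps=+$. Then \eqref{exch} gives $\Hom(T_k,T'_k[1])=0$, and
$\Hom(T'_k,T_k[1])$ is the cokernel of $\Hom(B_+,T_k)\to\End T_k$. This is one
dimensional because there is no loop at $k$. The case $\eps=-$ is dual.
\end{proof}

Along the sequence, put $G_{t_0}=I_m$ and $G_{t'}=G_tE_\eps$, with the sign of
Proposition \ref{silt}. By \eqref{mut},
\begin{equation}\label{G}
G_t\in GL_m(\ZZ),\qquad G_t^{tr}\Lambda G_t=\Lambda_t,\qquad
G_t\B_t\ZZ^n=\B\ZZ^n.
\end{equation}
By \eqref{exch} we may decorate $T_{i,t}$ by $G_t\e_i$, and we call the result
$\rho_{i,t}$. For $i>n$, let $\rho_{i,t}$ be $0\to0$ decorated by $\e_i$.

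\begin{theorem}\label{var}
Let $t$ be a seed of an admissible sequence.

$(1)$ We have $X_{\rho_{i,t}}=x_{i,t}$ for all $i$.

$(2)$ Let $f$ be a decorated morphism. For $i\le n$ put
$\alpha_i=\ext(\rho_{i,t},f)$ and $\beta_i=\ext(f,\rho_{i,t})$. Then
\[
X_f=\sum_{-\beta\le d\le\alpha}c_d\,X_t^{G_t^{-1}g(f)+\B_td}
\qquad\text{with }c_d\in\CC.
\]
\end{theorem}
\begin{proof}
Statement (1) is clear for $t_0$. We show that (1) for $t$ implies (2) for $t$,
and then (1) for the next seed $t'=\mu_kt$. By (1), \eqref{G} and Theorem
\ref{hom}, the character of $\bigoplus_i\rho_{i,t}^{a_i}$ is $X_t^a$ for every
$a\in\NN^m$.

Put $g=g(f)$. By Proposition \ref{upper}, $X_f\in\T_t$. The algebra $\T$ is graded
by $\ZZ^m/\B\ZZ^n$. Here $X_f$ is homogeneous of degree $g$, and $X_t^a$ is
homogeneous of degree $G_ta$ for $a\in\NN^m$. Clearing denominators and using
\eqref{G}, we obtain an expansion as in (2) with $d\in\ZZ^n$. By \eqref{comp}, the
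image of \eqref{comm} for $\rho=\rho_{i,t}$ is
\begin{equation}\label{rec}
\begin{split}
&\sum_d\big(q^{\alpha_i}v^{-d_i}-q^{\beta_i}v^{d_i}\big)c_d\,
X_t^{G_t^{-1}g+\e_i+\B_td}\\
&\qquad=\sum_{0\ne\xi\in\Ext^1(\rho,f)}X_{f_\xi}
-\sum_{0\ne\xi\in\Ext^1(f,\rho)}X_{f_\xi}.
\end{split}
\end{equation}
We use induction on $\sum_j(\alpha_j+\beta_j)$. By Lemma \ref{drop}, the right
side involves only terms with $-\beta\le d\le\alpha$. The factor in brackets
vanishes only for $d_i=\alpha_i-\beta_i$, which lies in $[-\beta_i,\alpha_i]$.
Hence $c_d=0$ whenever $d_i\notin[-\beta_i,\alpha_i]$. This proves (2).

Now take $f=\rho_{k,t'}$, so that $G_t^{-1}g=E_\eps\e_k$. The pair
$(\alpha,\beta)$ is $(0,\bar\e_k)$ if $\eps=+$ and $(\bar\e_k,0)$ if $\eps=-$. By
(2),
\[
X_f=c_0X_t^{E_\eps\e_k}+cX_t^{E_{-\eps}\e_k}
\]
for some $c\in\CC$. For $i=k$, the $q-1$ nonzero classes in \eqref{rec} all have
middle term $B_\eps$. So the right side of \eqref{rec} is
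$(q^{\alpha_k}-q^{\beta_k})X_t^{[\eps\bb_k]_+}$, and $c_0=1$. Therefore
$X_f-x_{k,t'}=(c-1)X_t^{E_{-\eps}\e_k}$. The left side lies in $\T_{t'}$ by
Proposition \ref{upper}. The monomial on the right does not, by \eqref{R}. Hence
$c=1$.
\end{proof}

\section{Counting objects in the cluster category}

In this section $t_0,\dots,t_r$ is an admissible reddening sequence, with
$t_{s+1}=\mu_{k_s}t_s$. By Theorem \ref{var}(1), $\overline{G_{t_r}\e_i}$ is the
$g$-vector of $x_{i,t_r}$. So $T_{t_r}\cong\Gamma$ by (F1), and $J=H^0T_{t_r}$ is
finite dimensional. By (F2) and (F3), each $T_{t_s}$ is a cluster-tilting object
of $\C$ whose endomorphism algebra is the Jacobian algebra at $t_s$. Both
triangles \eqref{exch} exist in $\C$, by \cite[Theorem 5.3]{IY}.

Let $T$ be one of these objects. Every $Z\in\C$ has a triangle
\begin{equation}\label{cop}
Z\to T^0\xrightarrow{\ \varphi\ }T^1\to Z[1]
\end{equation}
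with $T^0,T^1\in\add T$ and $\varphi$ radical. Its first map is the minimal left
$\add T$-approximation. This gives a bijection between isomorphism classes of
objects $Z$ and of radical maps $\varphi$. The \emph{coindex} of $Z$ for $T$ is
$[T^0]-[T^1]\in\ZZ^n$. We call $Z$ \emph{$k$-coherent} for $T$ if $T_k$ is not a
summand of both $T^0$ and $T^1$. The next lemma is the argument of Dehy and Keller
\cite{DK}.

\begin{lemma}\label{coind}
Let $T,T'$ be consecutive as in Proposition {\rm\ref{silt}}, and let $a\in\ZZ^m$.
If $Z$ is $k$-coherent with coindex $\bar a$ for $T$, then it is $k$-coherent with
coindex $\overline{\phi(a)}$ for $T'$.
\end{lemma}
\begin{proof}
Suppose that $a_k\ge0$, so $T^1\in\add T'$. Replacing each $T_k$ in $T^0$ by $B_+$
gives a triangle $T^0\to U\to(T'_k)^{a_k}$. By the octahedral axiom and the
rigidity of $T'$, there is a triangle $Z\to U\to T^1\oplus(T'_k)^{a_k}$. The
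coindex is $\overline{E_+a}$.

Suppose that $a_k\le0$, so $T^0\in\add T'$. Replacing each $T_k$ in $T^1$ by $B_-$
gives a triangle $(T'_k)^{-a_k}\to U\to T^1$. In the same way we get a triangle
$Z\to T^0\oplus(T'_k)^{-a_k}\to U$, and the coindex is $\overline{E_-a}$. In both
cases $T'_k$ occurs in at most one of the two terms.
\end{proof}

Put $\eta_j=\prod_{i=1}^j(1-q^{-i})$ and $\eta=\lim_j\eta_j$. For an object with
finite endomorphism ring, put $\delta(Z)=|\Aut Z|/|\End Z|$. We give the
isomorphism class of $Z\in\C$ the \emph{mass}
\[
\frac{\eta^n}{\delta(Z)\,|\Hom_\C(Z,Z[1])|^{1/2}}.
\]
This number does not refer to any cluster-tilting object.

\begin{lemma}\label{mass}
The objects with a given coindex for $T$ have total mass $1$. Those among them
which are not $k$-coherent have total mass less than $1/(q-1)$.
\end{lemma}
\begin{proof}
For a triangle \eqref{cop}, define $C_\varphi$ by the exact sequence
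\[
0\to\End\varphi\to\End T^0\oplus\End T^1\to\Hom(T^0,T^1)\to C_\varphi\to0,
\]
whose middle map is $(a,b)\mapsto\varphi a-b\varphi$. The cokernels of
\[
\Hom(T^1,Z[1])\to\Hom(T^0,Z[1])\quad\text{and}\quad\Hom(Z,T^0)\to\Hom(Z,T^1)
\]
are both isomorphic to $C_\varphi$, since $T$ is rigid. The second map is dual to
$\Hom(T^1,Z[2])\to\Hom(T^0,Z[2])$. Applying $\Hom(-,Z[1])$ to \eqref{cop}, we get
$|\Hom(Z,Z[1])|=|C_\varphi|^2$; compare \cite[Section 3]{Pa}.

The endomorphism ring of the triangle \eqref{cop} maps onto $\End Z$ and onto
$\End\varphi$. Both maps reflect units, by minimality and the five lemma. Hence
$\delta(Z)=\delta(\varphi)$. It follows that the orbit of $\varphi$ under
$\Aut T^0\times\Aut T^1$ fills a proportion
\[
\frac{\delta(T^0)\delta(T^1)}{\delta(Z)\,|\Hom(Z,Z[1])|^{1/2}}
\]
of $\Hom(T^0,T^1)$. Fix $[T^0]=p$ and $[T^1]=p'$. The radical maps fill a
proportion $q^{-p\cdot p'}$, and $\delta(T^0)=\prod_i\eta_{p_i}$. So the objects
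with these $p,p'$ have total mass
\[
\prod_{i=1}^n\frac{\eta\,q^{-p_ip'_i}}{\eta_{p_i}\eta_{p'_i}}.
\]
The Durfee rectangle identity states that
$\sum_{j-j'=c}q^{-jj'}/(\eta_j\eta_{j'})=1/\eta$ for every $c\in\ZZ$, where
$j,j'\in\NN$. This gives the first assertion. If the $k$-th entry of the coindex
is $c$, the terms with $p_kp'_k=0$ add up to $\eta/\eta_{|c|}$. Finally,
$\eta/\eta_{|c|}\ge\eta>1-\sum_{i\ge1}q^{-i}=1-1/(q-1)$.
\end{proof}

For $g\in\ZZ^m$, let $g^0=g,g^1,\dots,g^r$ be its successive tropical mutations
along the sequence.

\begin{proposition}\label{good}
Suppose that $q>r$. For every $g\in\ZZ^m$ there is a decorated morphism $f$ such
that $z_g:=X_f$ is $g^s$-pointed in $t_s$ for $0\le s\le r$. Moreover,
$g\in G_{t_r}(g^r+\B_{t_r}\NN^n)$.
\end{proposition}
\begin{proof}
Start with the objects of coindex $\bar g$ for $T_{t_0}$. For $s=0,\dots,r-1$ in
turn, discard those which are not $k_s$-coherent for $T_{t_s}$. By Lemma
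\ref{coind}, the objects present at step $s$ all have coindex $\overline{g^s}$ for
$T_{t_s}$. By Lemma \ref{mass}, the mass left at the end exceeds
$1-r/(q-1)\ge0$. Choose a remaining object $Z$ and lift it to $\pr\Gamma$. Since
$T_{t_0}=\Gamma[1]$, we may decorate it by $g$. Call the result $f$.

For a seed $t$ of the sequence, put $D_t=G_t^{-1}g-\B_t\beta$, with $\beta$ as in
Theorem \ref{var}. We claim that $D_{t_s}=g^s$, which includes the last assertion.
For $s=0$ we have $\beta=0$. Let $t=t_s$, $t'=t_{s+1}$, $k=k_s$ and $a=g^s=D_t$,
and let $\beta'$ be the vector attached to $t'$. Apply $\Hom(Z,-)$ in $\per\Gamma$
to \eqref{exch}. Since $\Hom(Z,-[2])$ vanishes on $\pr\Gamma$, the number
\[
\kappa=\beta_k+\beta'_k-\sum_{j\le n}[\eps b_{jk}]_+\beta_j
\]
is the dimension of the cokernel of $\Hom(Z,B_+)\to\Hom(Z,T'_k)$ if $\eps=+$, and
of $\Hom(Z,B_-)\to\Hom(Z,T_k)$ if $\eps=-$. By (F3) we may compute it in $\C$.
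There are no loops, so it is the multiplicity of $T'_k$, respectively $T_k$, in
the minimal left approximation of $Z$ by $\add T'$, respectively $\add T$. By
Lemma \ref{coind} this gives $\kappa=[-\eps a_k]_+$. Now \eqref{mut} yields
$D_{t'}=E_\eps D_t+\kappa\bb_k=\phi(a)$, as claimed.

By Theorem \ref{var}(2), the exponents of $X_f$ in $t_s$ lie in
$g^s+\B_{t_s}\NN^n$. It remains to show that $g^s$ occurs. This holds for $s=0$.
If it holds for $t=t_s$, the component of $X_f$ in $X_t^a\CC(Y)$ is
\[
X_t^a\,p(Y)=X_{t'}^{E_-a}R_a(Y)p(Y),
\]
where $p$ is a polynomial with $p(0)\ne0$. As $X_f\in\T_{t'}$, the function $R_ap$
is a polynomial with nonzero constant term. Its degree is $a_k+\deg p\ge[a_k]_+$.
Since $\phi(a)=E_-a+[a_k]_+\bb_k$ and $\bb'_k=-\bb_k$, the bound on the exponents
in $t'$ says that this degree is at most $[a_k]_+$. So equality holds, and
$\phi(a)$ occurs.
\end{proof}

\begin{remark}\label{gen}
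The last step shows that $\deg p=[-a_k]_+$, so $p$ is a scalar multiple of the
denominator of $R_a$. Hence $X_t^ap(Y)$ generates
$X_t^a\CC(Y)\cap\T_t\cap\T_{t'}$ as a right $\CC[Y^{\pm1}]$-module.
\end{remark}

\section{Quantum cluster algebras as quotients of Hall algebras}

\subsection{Arbitrary quivers}

\begin{theorem}\label{main}
Let $Q$ be a finite quiver without loops or $2$-cycles, and let $W$ be a potential
over $\FF_q$. Then $\X_f\mapsto X_f$ defines a homomorphism of algebras
\[
\Psi:\MH(Q,W)\longrightarrow\U_q(Q).
\]

$(1)$ Every quantum cluster variable reached by an admissible sequence is the
image of a basis element. In particular, if $W$ is non-degenerate, the image of
$\Psi$ contains $\A_q(Q)$.

$(2)$ If there is an admissible reddening sequence of length $r<q$, then $J$ is
finite dimensional and $\Psi$ is surjective. The characters $z_g$, $g\in\ZZ^m$,
form a basis of $\U_q(Q)$.
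\end{theorem}
\begin{proof}
By Theorem \ref{hom}, Proposition \ref{upper}, Theorem \ref{var} and Section 7, it
remains to prove that the $z_g$ form a basis. We adapt the argument of
\cite[Section 4]{Q2}.

For each $s$, the cone $\B_{t_s}\NN^n$ defines a partial order on $\ZZ^m$ with
finite intervals. The coefficients of the $z_g$ in the basis $X_{t_s}^a$ form a
triangular matrix with nonzero diagonal. It is invertible in the incidence algebra
of this order. Its inverse gives linear forms $c_g^s:\T_{t_s}\to\CC$ such that
\begin{equation}\label{dual}
c_g^s(z_h)=\delta_{gh},\qquad
c_g^s(X_{t_s}^a)=0\ \text{ unless }\ g^s\in a+\B_{t_s}\NN^n.
\end{equation}
In particular the $z_g$ are linearly independent. Also, if $u\ne0$ and $g$ is a
minimal exponent of $u$ in $t_0$, then $c_g^0(u)\ne0$.

We claim that $c_g^s=c_g^{s+1}$ on $\U_q(Q)$. Put $t=t_s$, $t'=t_{s+1}$, $k=k_s$
and $\omega=\sum_{j\le n,\,j\ne k}\e_j$. Assign to the summand
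$X_t^a\CC(Y)=X_{t'}^{E_-a}\CC(Y)$ of \eqref{sum} the \emph{level}
$\Lambda_t(a,\omega)=\Lambda_{t'}(E_-a,\omega)$. By \eqref{comp}, adding $\B_td$
to an exponent in $t$, or $\B_{t'}d$ to an exponent in $t'$, raises the level by
$\sum_{j\ne k}d_j$. So the part of $z_h$ of lowest level is its component in
$X_t^{h^s}\CC(Y)$. By Remark \ref{gen}, replacing $h^s$ by $h^s+j\bb_k$ multiplies
this component by a nonzero multiple of $Y^j$, and these components span
$\T_t\cap\T_{t'}$.

Given $u\in\U_q(Q)$ and $g$, we can therefore subtract from $u$ a finite linear
combination of the $z_h$ so that all components of the remainder have level
greater than $\Lambda_t(g^s,\omega)=\Lambda_{t'}(g^{s+1},\omega)$. By
\eqref{dual}, the forms $c_g^s$ and $c_g^{s+1}$ vanish on the remainder and agree
on the $z_h$. This proves the claim.

Put $G=G_{t_r}$. By \eqref{G}, $G\B_{t_r}=\B C$ for an integer matrix $C$, and
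\eqref{comp} gives $(Cd)\cdot G\e_i=d_i$ for $i\le n$. Since the sequence is
reddening, $-C$ is a permutation matrix.

Let $u\in\U_q(Q)$ and suppose that $c_g^0(u)=c_g^r(u)\ne0$. By \eqref{dual} and
the last assertion of Proposition \ref{good},
\[
g\in(a+\B\NN^n)\cap(Ga'-\B\NN^n)
\]
for an exponent $a$ of $u$ in $t_0$ and an exponent $a'$ of $u$ in $t_r$. As $\B$
has rank $n$, there are only finitely many such $g$. All the forms $c_h^0$ vanish
on $u-\sum_gc_g^0(u)z_g$, so this element is zero.
\end{proof}

Let $\A_{\mathfrak q}(Q)$ denote the quantum cluster algebra over
$\ZZ[\mathfrak q^{\pm1/2}]$, where $\mathfrak q$ is a formal variable.

\begin{corollary}\label{all}
Let $Q$ be a finite quiver without loops or $2$-cycles, and let $p$ be a prime.

$(1)$ Suppose that $Q$ has a reddening sequence. For every sufficiently large
power $q$ of $p$, there is a potential $W$ over $\FF_q$ such that
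$\Psi:\MH(Q,W)\to\U_q(Q)$ is surjective.

$(2)$ In general, there are powers $q_1<q_2<\cdots$ of $p$ and potentials $W_j$
over $\FF_{q_j}$ whose homomorphisms $\Psi_j$ realize $\A_{\mathfrak q}(Q)$ as a
sub-quotient of $\prod_j\MH(Q,W_j)$.
\end{corollary}
\begin{proof}
A nonzero polynomial over $\overline\FF_p$ does not vanish on all $\FF_q$-points
once $q$ exceeds its degree, and mutation commutes with field extensions. So by
Section 2.2, for any finite set of sequences and all large $q$, some potential
over $\FF_q$ makes them admissible. This gives (1).

For (2), choose $W_j$ so that all sequences of length at most $j$ are admissible.
Consider the families $(h_j)$ for which there is $u\in\A_{\mathfrak q}(Q)$ with
$\Psi_j(h_j)=u|_{\mathfrak q=q_j}$ for almost all $j$. They form a subalgebra over
$\ZZ[\mathfrak q^{\pm1/2}]$. The element $u$ is unique, since a nonzero Laurent
polynomial has finitely many zeros. The homomorphism $(h_j)\mapsto u$ is
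surjective by Theorem \ref{main}(1).
\end{proof}

\begin{remark}
A product over finite fields is also used to define generic composition algebras
\cite{Gr}. We need it because we do not know whether every quiver has a
non-degenerate potential over some finite field.
\end{remark}

\subsection{Acyclic quivers}
Let $Q$ be acyclic, numbered so that $i<j$ for every arrow $i\to j$. Take $W=0$
and $\chi=1$, and let $\bb_k$ be the columns of $\B$. For a module $M$, let $\X_M$
be the basis element given by its projective resolution, decorated by
$\sum_k(\Dim M)_k\,g(\sigma_k)$. Put $\X'_k=\X_{S_k}$. For
$a\in\NN^n\times\ZZ^{m-n}$, let $\X^a$ be the basis element given by a morphism
$P\to0$ decorated by $a$, and put $\X_i=\X^{\e_i}$. Thus $\Psi(\X^a)=X^a$.

For a word $\mathbf i$ in the vertices, let $F_{\mathbf i}(M)$ be the number of
composition series of $M$ of type $\mathbf i$, read from the top. Put
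\[
\mathcal N=\Big\{\sum_Mc_M\X_M\ \Big|\ \sum_Mc_MF_{\mathbf i}(M)=0
\text{ for all }\mathbf i\Big\}.
\]

\begin{theorem}\label{acyclic}
For every acyclic $Q$ and every $q$, the image of $\Psi$ is $\A_q(Q)$. Its kernel
is the ideal generated by $\mathcal N$ and the $n$ elements
\begin{equation}\label{rel}
\X'_k\star\X_k-v^{\Lambda([\bb_k]_+,\e_k)}\X^{[\bb_k]_+}
-v^{\Lambda([-\bb_k]_+,\e_k)}\X^{[-\bb_k]_+}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\mathbf i(d)$ be the word $1^{d_1}\cdots n^{d_n}$. All modules of dimension
vector $d$ have the same positive number of composition series of type
$\mathbf i(d)$. So the number of quotients of $M$ of dimension vector $d$ is
$F_{\mathbf i(d)\mathbf i(\Dim M-d)}(M)$ times a factor depending only on $d$ and
$\Dim M$. Hence $\Psi(\mathcal N)=0$. By \eqref{mut}, $\Psi$ also kills
\eqref{rel}. Let $H$ be the quotient of $\MH(Q,0)$ by the ideal in the statement.

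By the Riedtmann--Peng formula, the product of the $\X'_i$ along $\mathbf i$ is a
positive multiple of $\sum_MF_{\mathbf i}(M)\X_M/|\Aut M|$. Give the span of the
$\X_M$ the positive definite Hermitian form $(\X_M,\X_N)=\delta_{MN}|\Aut M|$. In
each dimension vector, $\mathcal N$ is then the orthogonal complement of the
subalgebra generated by the $\X'_i$. The products $\X_M\star\X^a$ span $\MH(Q,0)$,
so $H$ is generated by the $\X'_k$ and the $\X^a$. Their images generate $\A_q(Q)$
by \cite[Section 7]{BZ}. This proves the first assertion.

Call $\X^a(\X'_1)^{c_1}\cdots(\X'_n)^{c_n}$ \emph{standard} if $a_kc_k=0$ for all
$k\le n$. Its image is pointed of degree $a+\sum_kc_kg(\sigma_k)$. These degrees
are distinct because $Q$ is acyclic, so the images are linearly independent. It
suffices to show that the standard monomials span $H$.

By \eqref{prod}, the $\X_i$ commute with each other up to powers of $v$, and so do
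$\X_i$ and $\X'_k$ for $i\ne k$. By \eqref{rel} and \eqref{comm}, both $\X'_k\X_k$
and $\X_k\X'_k$ are combinations of the $\X^a$ in $H$. So the subalgebra $H_k$
generated by $\X'_k$ and the $\X^a$ is spanned by standard monomials, and $\Psi$
is injective on it.

We claim that if $j\to k$ is an arrow and $y\in H$ satisfies $\X_jy=\X_ky=0$, then
$y=0$. We use induction on $j$. Since $\X_k$ divides $\X^{[-\bb_j]_+}$, relation
\eqref{rel} at $j$ gives $\X^{[\bb_j]_+}y=0$. Up to a unit, $\X^{[\bb_j]_+}$ is a
product of elements $\X_i$ with $i\to j$. Every $\X^ay$ is killed by $\X_j$, so
the induction hypothesis cancels these factors one at a time. This proves the
claim.

If $j,k$ are not adjacent, then $\X'_j$ and $\X'_k$ commute up to a power of $v$.
If they are adjacent, then by \cite[Proposition 7.1]{BZ} the map $\Psi$ kills an
element
\[
y=\X'_j\X'_k-c\,\X'_k\X'_j-c'\X^a\qquad(c\ne0,\ a\in\NN^m).
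\]
Now $\X_jy\in H_k$ and $\X_ky\in H_j$, so both vanish, and $y=0$ by the claim. We
can thus reorder any monomial modulo terms with fewer factors $\X'_i$. Induction
on the number of these factors shows that the standard monomials span $H$.
\end{proof}

\begin{remark}
The leading coefficients of the images of standard monomials are powers of $v$.
Hence each $X_f$ is a combination of them with coefficients in $\ZZ[v^{\pm1}]$. In
the notation of \cite{DXZ}, this gives $\mathcal{AH}_q(Q)=\A_q(Q)$ over
$\ZZ[v^{\pm1}]$ for every acyclic quiver. For a Dynkin quiver $\mathcal N=0$ by
\cite{R}, so the exchange relations alone generate the kernel; compare \cite{FuZ}.
\end{remark}

\end{document}
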